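\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\1}{\mathbf{1}}

\title{Local Limit of Random Bipartite Planar Maps\\ with Arbitrary Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider uniform bipartite planar maps with a prescribed number of black and of white vertices of each degree. We show that they converge locally if and only if the degree of each endpoint of the root edge converges in distribution. No moment condition is needed. The convergence is quenched, and the limit is one-ended unless it is the bi-infinite path. We deduce local limits for Boltzmann bipartite maps and for regular maps carrying an antiferromagnetic Ising model. Both were predicted by Tokka, who treated regular bipartite maps. The proof replaces exact enumeration by an entropy maximization for blossoming trees with infinitely many types.
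\end{abstract}

\section{Introduction}

A local limit describes a large random planar map as seen from a typical point. The first one was obtained by Angel and Schramm~\cite{AS} for triangulations. Quadrangulations followed in the works of Krikun~\cite{Kri} and of Chassaing and Durhuus~\cite{CD}. The latter authors encode the map by a tree, take the limit of the tree, and decode it. Combined with the mobile bijection~\cite{BDG}, this route gives local limits for maps with Boltzmann weights on their faces~\cite{BS,Ste,Stu}. When the number of faces of each degree is fixed, the most general result we know is due to Budzinski~\cite{Bud}, building on work with Louf~\cite{BL}. It needs no moment assumption and even allows a large genus, but all faces must have even degree.

These results control one family of degrees. A bipartite map has two, those of its black and of its white vertices. Dually, it is a \emph{hypermap}, with black and white faces~\cite{AB}. Controlling both families gives access to the Ising model~\cite{BMS,AMT}, but there is in general no product formula for the number of maps, and few local limits are known. Carrance~\cite{Car} treated Eulerian triangulations. Tokka~\cite{Tok} then treated $d$-regular bipartite maps for all $d\geq3$, using blossoming trees. The last section of~\cite{Tok} predicts three extensions: to Boltzmann weights with bounded degrees, to unbounded degrees, and to the antiferromagnetic Ising model on $d$-regular maps.

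\medskip
Our main result, Theorem~\ref{thm:main}, settles the question of local convergence for all prescribed degree sequences. The obvious necessary condition, convergence of the degrees seen from the root edge, is sufficient. This contains the theorem of~\cite{Tok}. It also removes the parity restriction from the planar case of the convergence in~\cite{Bud}, see Corollary~\ref{cor:faces}. From it we derive the three predictions of~\cite{Tok}. For unbounded Boltzmann weights we need the degrees to be tight, and we check this for weights that decay faster than exponentially.

As in~\cite{Tok}, we use the blossoming bijection of~\cite{BMS,AMT}, prove that the trees converge, and close the limiting tree. The first step now involves multitype trees with infinitely many types and infinitely many conditionings, whereas the general theorems of~\cite{Ste,ADG,PT} concern finitely many types. We count trees at exponential scale instead. This leads to an entropy functional of the kind used by Dembo, M\"orters and Sheffield~\cite{DMS}, and the main difficulty is to show that it has only one maximizer. Section~\ref{sec:trees} contains the convergence of trees, and the analysis of the maximizer is given in Appendix~\ref{app}. In Section~\ref{sec:maps} we close the infinite tree, replacing the random walk argument of~\cite{Tok} by a deterministic count of unmatched stems. Section~\ref{sec:ising} is devoted to Boltzmann maps and to the Ising model.

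\section{Definitions and main result}

\subsection{Maps}

Maps are planar and connected, and may have multiple edges. A \emph{bipartite map} comes with a proper coloring of its vertices by $\bullet$ and $\circ$, and is rooted at a corner of a black vertex. We identify each black corner with the edge that follows it clockwise. A \emph{plane map} is a map with a marked face.

\paragraph*{Degree profiles}
For a real family $\bp=(p_c(k))$, indexed by $c\in\{\bullet,\circ\}$ and $k\geq1$, set $\|\bp\|=\sum_{c,k}k|p_c(k)|$. A \emph{profile} is a non-negative family such that
\[
e(\bp):=\sum_k kp_\bullet(k)=\sum_k kp_\circ(k)\in(0,\infty).
\]
We write $\varphi(\bp)=e(\bp)-\sum_{c,k}p_c(k)$. A profile is \emph{degenerate} if $p_c(k)=0$ whenever $k\neq2$.

A \emph{degree sequence} is an integer-valued profile $\bd$. Let $\cM(\bd)$ be the set of bipartite maps with $d_c(k)$ vertices of color $c$ and degree $k$. These maps have $e(\bd)$ edges and $\varphi(\bd)+2$ faces. We will need the following classical fact.

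\begin{lemma}\label{lem:exist}
The set $\cM(\bd)$ is non-empty if and only if $\varphi(\bd)\geq-1$.
\end{lemma}

\begin{proof}
The condition is necessary since a map has a face. Conversely, put the black and the white vertices on two parallel lines, and join the $j$-th black half-edge to the $j$-th white one. This graph is planar. If it is disconnected, then $\varphi(\bd)\geq-1$ forces some edge $bw$ to lie on a cycle. Take an edge $b'w'$ of another component, draw both edges on the outer face, and replace them by $bw'$ and $b'w$, reflecting one component if needed. This merges the two components, and we iterate.
\end{proof}

\subsection{Local convergence of random maps}

The ball $B_R(\mathrm m)$ is the rooted map formed by the edges having an endpoint at distance less than $R$ from the root vertex. Maps converge for the \emph{local topology} if each of their balls is eventually constant. Limits may be infinite, but their vertices have finite degree. A map is \emph{one-ended} if deleting finitely many vertices always leaves exactly one infinite component.

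We say that random variables $Y_n$ converge \emph{exponentially fast} to $y$ if, for each $\varepsilon>0$, there is $\kappa>0$ such that $\P(|Y_n-y|>\varepsilon)\leq e^{-\kappa n}$ for large $n$.

\begin{theorem}\label{thm:main}
For $n$ in an infinite set of integers, let $\bd_n$ be a degree sequence with $e(\bd_n)=n$ and $\varphi(\bd_n)\geq-1$, and let $M_n$ be uniform on $\cM(\bd_n)$. Then $M_n$ converges in distribution for the local topology if and only if there is a profile $\bp$ such that
\begin{equation}\label{eq:hyp}
\|\bd_n/n-\bp\|\longrightarrow0.
\end{equation}
In that case the law of the limit $M_\infty$ depends only on $\bp$, and the following holds.
\begin{enumerate}
\item[(i)] For every $R$ and every map $\mathrm b$, the proportion of black corners of $M_n$ whose ball of radius $R$ is $\mathrm b$ converges exponentially fast to $\P(B_R(M_\infty)=\mathrm b)$.
\item[(ii)] If $\bp$ is degenerate, then $M_\infty$ is the bi-infinite path. Otherwise it is almost surely one-ended.
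\item[(iii)] If $\varphi(\bp)>0$, then almost surely all faces of $M_\infty$ are finite. If $\varphi(\bp)=0$, then $M_\infty$ is a tree.
\item[(iv)] If $p_c(k)$ decays exponentially in $k$ for both colors, then $M_\infty$ is almost surely recurrent.
\end{enumerate}
\end{theorem}

The endpoint of color $c$ of the root edge has degree $k$ with probability $kd_{n,c}(k)/n$. By Scheff\'e's lemma, \eqref{eq:hyp} therefore says exactly that each of these two degrees converges in distribution. In particular~\eqref{eq:hyp} is necessary for local convergence. It implies $e(\bp)=1$ and $\varphi(\bp)\geq0$. The maps of~\cite{Tok} have $p_\bullet(d)=p_\circ(d)=1/d$.

\begin{corollary}\label{cor:faces}
Consider uniform rooted planar maps, not necessarily bipartite, with $m$ edges and $f_m(k)$ faces of degree $k$ for each $k\geq1$. Assume that $kf_m(k)/(2m)\to\alpha_k$, where $\sum_k\alpha_k=1$ and $\sum_k\alpha_k/k<1/2$. Then these maps converge locally in distribution, and the limit depends only on $(\alpha_k)$.
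\end{corollary}

\begin{proof}
Take the dual map and insert a white vertex in each edge. The result is uniform given its degree sequence, and~\eqref{eq:hyp} holds with $\varphi(\bp)=1/2-\sum_k\alpha_k/k>0$. The inverse operation is continuous at every map with finite faces.
\end{proof}

For the same reason, the hypermaps dual to $M_n$ converge whenever $\varphi(\bp)>0$.

\section{Local convergence of well-charged trees}\label{sec:trees}

\subsection{Bijection between bipartite plane maps and well-charged trees}

\paragraph*{Well-charged trees and their labels}
A \emph{blossoming tree} is a bipartite plane tree with additional half-edges. These are called \emph{opening stems} at black vertices and \emph{closing stems} at white vertices, and they count in the degrees. The \emph{charge} of a tree is its number of closing stems minus its number of opening stems. We write $\mathrm{ch}(v)$ for the charge of the subtree of a vertex $v$. Following~\cite{BMS,AMT}, a tree is \emph{well-charged} if $\mathrm{ch}(v)\leq1$ at black vertices and $\mathrm{ch}(v)\geq0$ at white vertices. Let $\cT(\bd)$ be the set of black-rooted well-charged trees of charge $0$ with degree sequence $\bd$.

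Give the \emph{label} $0$ to every stem. Give the edge from $v$ to its parent the label $1+\mathrm{ch}(v)$ if $v$ is white, and $1-\mathrm{ch}(v)$ if $v$ is black. Then the labels around each non-root vertex add up to its degree. By induction from the leaves, this property characterizes the edge labels. It holds at the root vertex exactly when the tree has charge $0$. Such a tree is well-charged if and only if all labels are non-negative and every edge of label $0$ has its white end on the side of the root.

\paragraph*{Closure}
Read the stems of a tree of charge $0$ in clockwise cyclic order, and match them as opening and closing parentheses. Joining matched stems produces a plane map $\Phi(\mathrm t)$, whose marked face is the one enclosed by no matched pair. The next statement is due to~\cite{AMT}, see also~\cite{BMS}. We include a short proof in our notation, based on the directed distances of~\cite{BDG,AB}.

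\begin{proposition}\label{prop:bij}
The closure $\Phi$ is a bijection from $\cT(\bd)$ to the set of maps of $\cM(\bd)$ with a marked face.
\end{proposition}

\begin{proof}
Fix a map with a marked face $\mathrm f$. Direct each edge $e$ from black to white, and let its dual edge $e^*$ cross it from left to right. The dual edges around a vertex form a directed closed walk, so every face can be reached from $\mathrm f$. A blossoming tree with the given closure amounts to a spanning tree $\mathrm t$ whose complementary dual tree $\mathrm t^*$ is directed away from $\mathrm f$.

Let $\delta$ be the depth in $\mathrm t^*$. The numbers $1+\delta(\text{tail of }e^*)-\delta(\text{head of }e^*)$ vanish off $\mathrm t$ and add up to the degree around each vertex. So they are the labels. They are all non-negative if and only if $\delta$ is the directed distance from $\mathrm f$.

Now build $\mathrm t^*$ by increasing distance. Let $y$ be a face, and contract the part of $\mathrm t^*$ at smaller distance to a point. The dual edges entering $y$ from the previous level become parallel, and cut the sphere into sectors. One of them must be chosen for $\mathrm t^*$. Any other is dual to an edge $e$ of $\mathrm t$ with label $0$, and it forms with the chosen one a cycle separating the two components of $\mathrm t\setminus e$. All these edges $e$ have their white end on the side of the root if and only if the sector containing the root vertex is the one on the black side of the chosen edge. So exactly one choice is possible.
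\end{proof}

\paragraph*{Types and patterns}
The \emph{nodes} of a tree are its non-root vertices and its closing stems. The parent of a closing stem is the vertex carrying it. Nodes correspond bijectively to the edges of the closure: a vertex corresponds to the edge towards its parent, and a stem to the edge it creates.

The \emph{pattern} of a non-root vertex of color $c$ and degree $k$ is $w=(c;\ell_0;\ell_1,\dots,\ell_{k-1})$, where the labels are listed clockwise from the parent edge. The $\ell_j$ are non-negative integers with sum $|w|:=k$, and $\ell_0\geq1$ if $c=\circ$. Each pattern has a \emph{type} $\tau(w)\in\Z$, and one typed \emph{slot} for each child.
\begin{itemize}
\item A white pattern has type $\ell_0$, and a slot of type $-\ell_j$ for each $j\geq1$.
\item A black pattern has type $-\ell_0$, and a slot of type $\ell_j$ for each $j\geq1$ with $\ell_j>0$. The other indices $j\geq1$ are opening stems.
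\item A closing stem has the pattern $*$, with type $0$, no slot, and $|*|=1$.
\end{itemize}
Let $s_i(w)$ be the number of slots of type $i$ of $w$. At most $4^k$ patterns satisfy $|w|=k$. A root vertex of degree $k$ is described by a \emph{root word} $w_\varnothing$ of $k$ non-negative labels with sum $k$, whose positive labels are its slots.

The well-charged trees of charge $0$ are exactly the finite trees obtained from a root word by repeatedly filling each slot with a node of the same type. Starting from a node of type $i$ instead, we get a \emph{planted tree of type $i$}. Its charge is $i-1$ if $i>0$, and $i+1$ if $i\leq0$. For a rooted or planted tree $\mathrm t$, let $N^{\mathrm t}(w)$ be its number of nodes with pattern $w$.

\subsection{Convergence of random well-charged trees}

For a real family $\pi$ indexed by patterns, with $\|\pi\|:=\sum_w|w||\pi(w)|<\infty$, set
\[
\pi_i=\sum_{\tau(w)=i}\pi(w),\qquad \partial_i\pi=\pi_i-\sum_w s_i(w)\pi(w).
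\]
Let $(D\pi)_c(k)$ be the total mass of the patterns of color $c$ and degree $k$. We call $\pi$ \emph{balanced} if $\partial_i\pi=0$ for all $i$.

Let $\pi\geq0$ be balanced and non-zero. Then $D\pi$ is a profile, since both colors have total degree $\sum_i|i|\pi_i$. Summing the balance equations over $i\leq0$, and then over $i>0$, gives
\begin{equation}\label{eq:stems}
\pi(*)=\varphi(D\pi)=\sum_w\pi(w)\,\#\{\text{opening stems of }w\}.
\end{equation}
In particular $\sum_w\pi(w)=e(D\pi)$. For a profile $\bp$ with $\varphi(\bp)\geq0$, let $\Pi(\bp)$ be the set of balanced $\pi\geq0$ with $D\pi=\bp$. Define the \emph{entropy} of a non-negative family, and its supremum, by
\[
H(\pi)=\sum_w\pi(w)\log\frac{\pi_{\tau(w)}}{\pi(w)},\qquad S(\bp)=\sup_{\Pi(\bp)}H.
\]
Both are homogeneous of degree one.

\begin{lemma}\label{lem:compact}
The function $H$ is finite and continuous for $\|\cdot\|$, and $\Pi(\bp)$ is compact and non-empty. Under~\eqref{eq:hyp}, any sequence $N^{\mathrm t_n}/n$ with $\mathrm t_n\in\cT(\bd_n)$ is relatively compact, and its limit points lie in $\Pi(\bp)$.
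\end{lemma}

\begin{proof}
Let $\eta(x)=-x\log x$, so that $0\leq\eta(x)\leq ax+e^{-a}$ for $x\in[0,1]$ and $a\geq0$. Apply this to $\pi(w)$ with $a=2|w|$, and to $\pi_i$ with $a=|i|$. Since $4<e^2$ and $|\tau(w)|\leq|w|$, the series $\sum_w\eta(\pi(w))$ and $\sum_i\eta(\pi_i)$ converge absolutely, and uniformly on compact sets. Their difference is $H$.

Both compactness statements hold because each degree has finitely many patterns and the tails of the norm are controlled by the profile. Under~\eqref{eq:hyp} the maximal degree is $o(n)$. As $\partial_iN^{\mathrm t}=s_i(w_\varnothing)$, limit points lie in $\Pi(\bp)$.

If $\varphi(\bp)>0$, then rational approximation provides degree sequences satisfying~\eqref{eq:hyp} for $\bp/e(\bp)$. Hence $\Pi(\bp)\neq\emptyset$ by Lemma~\ref{lem:exist}. If $\varphi(\bp)=0$, we get an element of $\Pi(\bp)$ by using only the patterns whose labels all equal $1$.
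\end{proof}

Let $\pi\geq0$ be balanced, and put $\zeta(w)=\pi(w)/\pi_{\tau(w)}$, with $0/0=0$. When $\pi_i>0$, the \emph{$\zeta$-tree of type $i$} is the multitype Bienaym\'e--Galton--Watson tree started from a node of type $i$, in which each node independently draws a pattern of its own type according to $\zeta$. The following proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:max}
Let $\bp$ be a non-degenerate profile with $\varphi(\bp)\geq0$.
\begin{enumerate}
\item[(a)] The entropy has a unique maximizer $\pi$ on $\Pi(\bp)$.
\item[(b)] The associated $\zeta$-trees are almost surely finite.
\item[(c)] If $\varphi(\bp)>0$, every pattern in the support of $\pi$ occurs with positive probability in the $\zeta$-tree of type $0$. This support is stable under permutations of $\ell_1,\dots,\ell_{k-1}$.
\item[(d)] Under~\eqref{eq:hyp}, there are trees $\mathrm t_n\in\cT(\bd_n)$ with $\|N^{\mathrm t_n}/n-\pi\|\to0$.
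\end{enumerate}
\end{proposition}

\paragraph*{The infinite tree}
Assume~\eqref{eq:hyp} with $\bp$ non-degenerate, and let $\pi$ be the maximizer. For a finite planted tree $\mathrm u$ of type $i$, set
\[
\rho(\mathrm u)=\pi_i\prod_w\zeta(w)^{N^{\mathrm u}(w)}.
\]
By (b), this is a probability measure. We attach to it an infinite tree $T_\infty$, following Aldous~\cite{Ald}.

Start from a node $v_0$ whose subtree has law $\rho$. Given that $v_r$ has type $j$, choose a pattern $w$ together with one of its slots of type $j$, each such pair having probability $\pi(w)/\pi_j$. These probabilities add up to $1$ by balance. Give $v_r$ a parent $v_{r+1}$ with pattern $w$, put $v_r$ in the chosen slot, and fill the other slots with independent $\zeta$-trees.

Let $T^{(r)}$ be the subtree of $v_r$, marked at $v_0$. It is finite, and a telescoping product gives
\begin{equation}\label{eq:spine}
\P\big(T^{(r)}=(\mathrm u,v)\big)=\rho(\mathrm u)\quad\text{for every node $v$ at depth $r$ in $\mathrm u$.}
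\end{equation}
Likewise, the \emph{$r$-view} of a node $v$ in a finite tree is the subtree of its $r$-th ancestor, marked at $v$. It is defined when this ancestor is a node.

\begin{theorem}\label{thm:trees}
Assume~\eqref{eq:hyp} with $\bp$ non-degenerate, and let $T_n$ be uniform on $\cT(\bd_n)$. For every $r\geq0$ and every set $E$ of marked planted trees, the proportion of nodes of $T_n$ whose $r$-view belongs to $E$ converges exponentially fast to $\P(T^{(r)}\in E)$. Moreover,
\begin{equation}\label{eq:growth}
\frac1n\log|\cM(\bd_n)|\longrightarrow S(\bp).
\end{equation}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:trees}}

\paragraph*{Counting trees with given patterns}
Consider a root word $w_\varnothing$ and a finitely supported family $N$ of non-negative integers with $\partial_iN=s_i(w_\varnothing)$ for all $i$. Take $N(w)$ distinguishable nodes of each pattern $w$. A \emph{configuration} is a choice, for each $i$, of a bijection between the nodes and the slots of type $i$. There are $\prod_iN_i!$ configurations. Those without a cycle are well-charged trees, and each tree with data $(w_\varnothing,N)$ arises from $\prod_wN(w)!$ of them.

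We call $(w_\varnothing,N)$ \emph{connected} if the types with $N_i>0$ can be ordered so that each has a slot on the root or on a node of an earlier type. The data of a tree are connected. Exact formulas for multitype trees are known, see e.g.~\cite{BM}, but we only need the following bound.

\begin{lemma}\label{lem:count}
If $(w_\varnothing,N)$ is connected, a uniform configuration is a tree with probability at least $\prod_{i:N_i>0}N_i^{-1}$.
\end{lemma}

\begin{proof}
Draw the bijections one type at a time, in reverse order. Suppose that no cycle has appeared when we come to type $i$. The $m=N_i$ nodes of type $i$ are then the tops of $m$ disjoint trees. By connectedness, $s\geq1$ of the $m$ slots of type $i$ lie outside these trees.

We claim that exactly $s\,(m-1)!$ bijections create no cycle, which gives a conditional probability of at least $1/m$. The claim is clear for $m=1$ or $s=0$. Otherwise, fill a fixed outside slot with one of the trees. If that tree contains $a$ slots of type $i$, there remain $m-1$ trees and $s-1+a$ outside slots. The values of $a$ add up to $m-s$. By induction the total is $(m(s-1)+m-s)(m-2)!=s\,(m-1)!$.
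\end{proof}

\paragraph*{Concentration of the patterns}
For a tree in $\cT(\bd_n)$ we have $\sum_iN_i=\sum_i|i|N_i=n$. So only $O(\sqrt n)$ types occur, and the bound of Lemma~\ref{lem:count} is $e^{-o(n)}$, uniformly. The number of trees with the same data is therefore
\begin{equation}\label{eq:multi}
e^{-o(n)}\,\frac{\prod_iN_i!}{\prod_wN(w)!}.
\end{equation}
The fraction is a product of multinomial coefficients, so it is at most $e^{nH(N/n)}$.

There are $e^{o(n)}$ possible data. Indeed, the root has degree $o(n)$. For fixed $K$, the values $N(w)$ with $|w|\leq K$ can be chosen in polynomially many ways, and the others in at most $4^{\sum_{c,\,k>K}kd_{n,c}(k)}$ ways. By~\eqref{eq:hyp}, this exponent is an arbitrarily small multiple of $n$ for large $K$. With Lemma~\ref{lem:compact}, we obtain
\begin{equation}\label{eq:upper}
\limsup\tfrac1n\log|\cT(\bd_n)|\leq S(\bp),
\end{equation}
and this bound also holds for degenerate $\bp$.

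For the lower bound, apply~\eqref{eq:multi} to the trees of Proposition~\ref{prop:max}(d). Discarding the patterns with $|w|>K$ can only decrease the multinomial coefficients. Stirling's formula then gives $\liminf\frac1n\log|\cT(\bd_n)|\geq H(\pi\1_{|w|\leq K})$, which tends to $S(\bp)$ as $K\to\infty$. Together with Proposition~\ref{prop:bij}, this proves~\eqref{eq:growth}.

Fix $\delta>0$. By Lemma~\ref{lem:compact} and the uniqueness of $\pi$, there is $\kappa>0$ such that, for large $n$, all data with $\|N/n-\pi\|\geq\delta$ satisfy $H(N/n)\leq S(\bp)-\kappa$. Hence $\|N^{T_n}/n-\pi\|$ converges exponentially fast to $0$.

\paragraph*{Concentration of the subtrees}
Fix a finite planted tree $\mathrm u$ of height $h$. In a uniform configuration, let $X$ count the nodes which form, with their descendants, a copy of $\mathrm u$. If $\mathrm u$ contains a pattern $w$ with $\pi(w)=0$, then $X\leq N(w)$ and $\rho(\mathrm u)=0$. Otherwise, let $m_j$ be the number of slots of type $j$ in $\mathrm u$. In terms of falling factorials,
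\[
\E X=\frac{\prod_w(N(w))_{N^{\mathrm u}(w)}}{\prod_j(N_j)_{m_j}}.
\]
In both cases $\E X/n\to\rho(\mathrm u)$ as $n\to\infty$ and $N/n\to\pi$.

Exchanging the occupants of two slots changes $X$ by at most $2h$. Reveal the $n$ slots one by one. Azuma's inequality shows that $\P(|X-\E X|>\varepsilon n)$ is exponentially small, uniformly in the data. Given its data, $T_n$ is a uniform configuration conditioned on an event of probability $e^{-o(n)}$. So the number $X_n(\mathrm u)$ of nodes of $T_n$ with subtree $\mathrm u$, divided by $n$, converges exponentially fast to $\rho(\mathrm u)$.

If $v$ has depth $r$ in $\mathrm u$, then exactly $X_n(\mathrm u)$ nodes have $r$-view $(\mathrm u,v)$. By~\eqref{eq:spine}, the theorem holds for finite sets $E$. Since $T^{(r)}$ takes countably many values, the general case follows by approximating $E$ and its complement by finite subsets.\qed

\section{Local convergence of bipartite maps}\label{sec:maps}

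\subsection{Closure of the infinite tree}

We keep the assumptions of Theorem~\ref{thm:trees}. The \emph{contour order} lists the half-edges of a tree recursively. At a vertex we list each offspring half-edge clockwise, followed by the half-edges of the subtree it leads to, and we finish with the half-edge towards the parent. Every subtree is then an interval.

The \emph{contour walk} $\mathcal C$ goes up by $1$ at an opening stem, down by $1$ at a closing stem, and is constant otherwise. For $T_\infty$ it is indexed by $\Z$ and defined up to an additive constant. Two stems of $T_\infty$ are \emph{matched} if they are matched as parentheses within some $T^{(r)}$. The next lemma is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:closure}
Almost surely, all stems of $T_\infty$ are matched. If $\varphi(\bp)>0$, then almost surely $\inf\mathcal C=-\infty$.
\end{lemma}

We define $M_\infty$ by joining the matched stems of $T_\infty$, and we root it at the edge corresponding to $v_0$.

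\subsection{Proof of Theorem~\ref{thm:main}}

We have already seen that~\eqref{eq:hyp} is necessary, so assume that it holds. The law of $M_n$ is invariant under re-rooting at a uniform black corner. Hence (i) implies the convergence in distribution.

If $\bp$ is degenerate, the vertices of degree other than $2$ have total degree $o(n)$. Only $o(n)$ corners lie within distance $R$ of them. For large $n$, the ball of radius $R$ around any other corner is a path of length $2R$, and all claims follow.

Now let $\bp$ be non-degenerate. All maps in $\cM(\bd_n)$ have the same number of faces, so we may take for $M_n$ the map $\Phi(T_n)$ with its marked face forgotten. Fix $R$. In a marked planted tree, join the stems that are matched within it. Let $E$ be the set of marked trees in which the edge of the marked node is then complete, and no vertex within distance $R$ of its black end is the top vertex or has an unmatched stem.

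If the $r$-view of a node belongs to $E$, it determines the ball of radius $R$ around the corresponding corner, by the same rule in $T_n$ and in $T_\infty$. By Lemma~\ref{lem:closure}, $\P(T^{(r)}\in E)\to1$ as $r\to\infty$. Applying Theorem~\ref{thm:trees} to $E$, and to the subset of $E$ that produces the ball $\mathrm b$, proves (i).

Any finite set of vertices lies in some $T^{(r)}$. This tree is finite and its complement in $T_\infty$ is connected, which proves (ii).

Suppose that $\varphi(\bp)>0$. For each corner, the walk $\mathcal C$ takes a smaller value somewhere else. Since all stems are matched, the corner lies between two matched stems. Their edge encloses finitely many corners, so the face of the corner is finite. If $\varphi(\bp)=0$, then $T_\infty$ has no stem by~\eqref{eq:stems}. This proves (iii).

Finally, Gurel-Gurevich and Nachmias~\cite{GGN} proved that a local limit of finite planar graphs, rooted at a vertex chosen proportionally to its degree, is almost surely recurrent if its root degree has an exponential tail. Rooting $M_n$ at a uniform endpoint of its root edge gives (iv).\qed

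\subsection{Proof of Lemma~\ref{lem:closure}}\label{sec:lemma}

By Theorem~\ref{thm:trees}, $(T_\infty,v_0)$ is a local limit of finite marked graphs with a uniform root. So it satisfies the mass-transport principle~\cite{AL}. We use two standard consequences, for a set of nodes defined without reference to $v_0$. Such a set is almost surely empty if it almost surely avoids $v_0$. It is also almost surely empty or infinite.

\paragraph*{All stems are matched}
Fix integers $L$ and $P$. Call a vertex of $T_n$ \emph{heavy} if it is the root or if its subtree has more than $L$ half-edges. Let $\Lambda_n$ be the total degree of the heavy vertices. By Theorem~\ref{thm:trees}, $\Lambda_n/n$ converges in probability to
\[
\epsilon_L=2-\sum_{\mathrm u}\rho(\mathrm u)\deg(\text{top of }\mathrm u),
\]
where the sum runs over the planted trees $\mathrm u\neq*$ with at most $L$ half-edges. The $\zeta$-trees are finite and $\sum_{w\neq*}|w|\pi(w)=2$, so $\epsilon_L\to0$ as $L\to\infty$.

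The half-edges of the other vertices are partitioned into subtrees hanging from heavy vertices. These are intervals of length at most $L$. Freeze $\mathcal C$ inside each of them, letting it jump at the end. The frozen walk stays within $L$ of $\mathcal C$. A stem or a subtree attached to a heavy vertex with label $\ell$ makes it jump by $|\ell-1|$. So its total variation is at most $2\Lambda_n$.

Cut the contour into $\lceil2n/P\rceil$ windows of length at most $P$. The number of stems of a window that are not matched within it is at most twice the oscillation of $\mathcal C$ on this window. Summing over the windows, we find at most $4\Lambda_n+4L\lceil2n/P\rceil$ such stems.

Call a node \emph{$P$-defective} if it is a closing stem, or carries an opening stem, which is not matched within its $P$-view. This view contains at least $P-1$ half-edges on each side of the stem, hence its whole window. By Theorem~\ref{thm:trees},
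\[
\P(v_0\text{ is $P$-defective})\leq4\epsilon_L+8L/P.
\]
Let $P\to\infty$ and then $L\to\infty$. Almost surely $v_0$ is not defective for all $P$, and so the same holds for every node.

\paragraph*{The walk is unbounded below}
Let $\varphi(\bp)>0$. By~\eqref{eq:stems} and Proposition~\ref{prop:max}(c), the $\zeta$-tree of type $0$ equals with positive probability some tree $\mathrm u$ whose last stem is an opening stem. The walk of $\mathrm u$ goes from $0$ to $-1$, so one of its closing stems is a step from $-1$ to $-2$. Substitute $\mathrm u$ for this stem, and iterate. For each $m$ this gives a tree $\mathrm u_m$ of type $0$, with positive probability, whose walk goes below $-m$.

The types of $v_0,v_1,\dots$ form a Markov chain. By Proposition~\ref{prop:max}(c) it can reach $0$ from every state, so it almost surely visits a type other than $\pm1$. The corresponding subtree has non-zero charge. Thus $T_\infty$ has a stem, and hence a closing stem.

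Suppose that $\P(\inf\mathcal C>-\infty)>0$. There are countably many positions relative to $v_0$. So we can fix a position and an integer $m$ such that the following has positive probability: the position holds a closing stem, and $\mathcal C\geq-m$ everywhere, where $\mathcal C$ is set to $0$ just before this stem. Given the rest of the tree, the subtree at this position is a $\zeta$-tree of type $0$. Replacing the stem by $\mathrm u_m$ therefore gives another event of positive probability, and does not change $\mathcal C$ elsewhere. On that event, the closing stems after which $\mathcal C$ is minimal form a finite non-empty set. This is a contradiction.\qed

\section{Boltzmann bipartite maps and the Ising model}\label{sec:ising}

\paragraph*{Boltzmann maps}
Fix weights $0\leq q_c(k)\leq C^k$. Assume that $q_\bullet(k_1)q_\circ(k_2)>0$ for some $k_1,k_2$ with $1/k_1+1/k_2<1$. This last assumption only rules out models made of stars, paths and cycles. Fix also a \emph{size} $\sigma(\bd)=\sum_{c,k}\sigma_c(k)d_c(k)$, with integers $0\leq\sigma_c(k)\leq k$. The numbers of vertices and of edges are examples.

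The weight of a bipartite map is the product of the weights $q_c(k)$ of its vertices. Let $Z_n$ be the total weight of the maps of size $n$. We assume that $Z_n$ is finite, and positive for infinitely many $n$, and we restrict to those $n$. In this section $M_n$ is a map of size $n$ chosen proportionally to its weight, and $\bd(M_n)$ is its degree sequence.

\begin{theorem}\label{thm:boltzmann}
Suppose that $\bd(M_n)/n$ is tight for $\|\cdot\|$. Then it converges in probability to a deterministic profile $\bp$ with $\varphi(\bp)>0$. The maps $M_n$ converge locally to the one-ended map $M_\infty$ associated with $\bp/e(\bp)$, and the proportions in Theorem~\ref{thm:main}(i) converge in probability.

If the size is the number of vertices or of edges, tightness holds whenever $q_c(k)^{1/k}\to0$ for both colors, in particular for bounded degrees. If the size is the number of edges, tightness is necessary for local convergence.
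\end{theorem}

We need two properties of $S$, which are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:S}
Let $\bp$ and $\bp'$ be profiles with $\varphi(\bp)\geq0$ and $\varphi(\bp')>0$. Then $S(\bp+\bp')>S(\bp)+S(\bp')$, unless $\bp$ and $\bp'$ are proportional. If $\varphi(\bp)=0$, then $(S(\bp+t\bp')-S(\bp))/t\to+\infty$ as $t\downarrow0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:boltzmann}]
Let $\mathcal P$ be the set of profiles $\bp$ carried by the support of $q$, with $\sigma(\bp)=1$ and $\varphi(\bp)\geq0$. On $\mathcal P$, put $Q(\bp)=\sum_{c,k}p_c(k)\log q_c(k)\in[-\infty,\infty)$ and $F=S+Q$. We first show that
\begin{equation}\label{eq:free}
\liminf\tfrac1n\log Z_n\geq\sup_{\mathcal P}F>-\infty.
\end{equation}

Let $\mathcal L$ be the group of finitely supported integer families, carried by the support of $q$, in which both colors have the same total degree. Choose $\mathbf g\in\mathcal L$ such that $\sigma(\mathbf g)$ generates $\sigma(\mathcal L)$. Call $\bp\in\mathcal P$ \emph{simple} if it is rational, finitely supported, positive on the support of $\mathbf g$, and satisfies $\varphi(\bp)>0$. Simple profiles exist: put most of the mass on the degrees $k_1$ and $k_2$.

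Let $\bp$ be simple, and choose an integer $a\geq1$ with $a\bp\in\mathcal L$. Adding a bounded multiple of $\mathbf g$ to $\lfloor n/a\rfloor a\bp$ gives, for large $n$, a degree sequence $\bd_n=n\bp+O(1)$ of size $n$. Any $\bp\in\mathcal P$ with $Q(\bp)>-\infty$ is a limit of simple profiles along which $Q$ converges to $Q(\bp)$. To see this, mix $\bp$ with a small multiple of a simple profile, truncate, approximate by rationals, and rescale each color by a factor close to $1$. A diagonal argument now gives degree sequences $\bd_n$ of size $n$ with $\varphi(\bd_n)\geq0$, $\bd_n/n\to\bp$ and $Q(\bd_n/n)\to Q(\bp)$. So~\eqref{eq:growth} and homogeneity give $\liminf\frac1n\log Z_n\geq F(\bp)$ when $\varphi(\bp)>0$.

If $\varphi(\bp)=0$, $F(\bp)>-\infty$ and $\bp'$ is simple, then Lemma~\ref{lem:S} gives $F((\bp+t\bp')/(1+t))>F(\bp)$ for small $t>0$. This proves~\eqref{eq:free}, and shows that maximizers of $F$ satisfy $\varphi>0$. By the first part of Lemma~\ref{lem:S}, there is at most one maximizer.

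Let $\bp$ be in the support of a subsequential limit law of $\bd(M_n)/n$. Then $\bp\in\mathcal P$. There are only $e^{O(\sqrt n)}$ degree sequences with $O(n)$ edges. So along a subsequence we can find $\bd_n$ with $\bd_n/n\to\bp$ and $\P(\bd(M_n)=\bd_n)=e^{-o(n)}$. By~\eqref{eq:upper} and Fatou's lemma, $\limsup\frac1n\log Z_n\leq F(\bp)$ along this subsequence. Hence $\bp$ is the maximizer of $F$, and $\bd(M_n)/n\to\bp$ in probability. Given its degree sequence $M_n$ is uniform, so Theorem~\ref{thm:main} gives the convergence of the maps.

Now let the size count vertices or edges, and assume that $q_c(k)^{1/k}\to0$. There is $C'\geq1$ with the following property: for each $A>0$, some $K$ satisfies $q_c(k)\exp(Ak\1_{k>K})\leq C'4^{-k}$ for all $c$ and $k$. Let $V_K$ be the total degree of the vertices of $M_n$ of degree greater than $K$. A map of size $n$ has at most $n+1$ vertices, and by Tutte's formula at most $12^m$ rooted maps have $m$ edges. Hence
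\[
Z_n\,\E\,e^{AV_K}\leq (C')^{n+1}\sum_{m\geq1}(12/16)^m.
\]
By~\eqref{eq:free} and Markov's inequality, $\P(V_K>\varepsilon n)\to0$ if $A$ is large enough. This gives tightness.

Finally, when $n$ counts edges, $\E V_K/n$ is the expected number of endpoints of the root edge with degree greater than $K$. So local convergence implies tightness.
\end{proof}

\paragraph*{Regular maps with an Ising configuration}
Fix $d\geq3$, $\lambda>0$ and $\nu_+,\nu_-\geq0$. Consider rooted $d$-regular planar maps with $n$ vertices, not necessarily bipartite, with a spin $\pm$ on each vertex. Give weight $\lambda$ to each $+$ vertex, weight $\nu_+$ to each $++$ edge, and weight $\nu_-$ to each $--$ edge. The choice $\nu_+=\nu_-<1$ is the antiferromagnetic Ising model in an arbitrary external field. The choice $(\nu_+,\nu_-)=(0,1)$ is the hard particle model.

\begin{corollary}\label{cor:ising}
Assume that $\nu_+\nu_-<1$ or $\nu_+=\nu_-=1$. Let $n\to\infty$ along the values for which the total weight is positive. Then the random map with its spins converges locally in distribution. The limit is almost surely one-ended and recurrent.
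\end{corollary}

\begin{proof}
If $\nu_+=\nu_-=1$, the map is uniform and the spins are independent. We then apply Theorem~\ref{thm:main} after inserting a white vertex in each edge.

Otherwise we use the classical subdivision of edges~\cite{BMS}, as proposed in~\cite{Tok}. Color $+$ in white and $-$ in black. Replace each edge by a properly colored path, with $2j+1$ inner vertices if the edge is monochromatic and $2j$ if it is not. Here the integers $j\geq0$ are independent, with probabilities proportional to $(\nu_+\nu_-)^j$. The resulting map $\widetilde M_n$ has probability proportional to its weight for
\[
q_\bullet(2)=\nu_+,\qquad q_\circ(2)=\nu_-,\qquad q_\bullet(d)=1,\qquad q_\circ(d)=\lambda.
\]

Let $M_n$ be the Boltzmann map for these weights, the size being the number of vertices of degree $d$. The two models differ only in their rooting. As an unrooted map, $M_n$ has the law of $\widetilde M_n$ biased by its number of edges $e_n$. We have $e_n\geq dn/2$ and $\E e_n^2=O(n^2)$. So $\bd(M_n)/n$ is tight, and the unrooted law of $\widetilde M_n$ has a bounded density with respect to that of $M_n$. The convergences in probability of Theorem~\ref{thm:boltzmann} thus hold for $\widetilde M_n$.

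The root of $\widetilde M_n$ is uniform among the corners of the vertices of degree $d$, and these make up a positive limiting fraction of all corners. Hence $\widetilde M_n$ converges to a one-ended map with finite faces. Erasing the vertices of degree $2$ is continuous at such a map and keeps it one-ended. Recurrence follows from~\cite{GGN}.
\end{proof}

The ferromagnetic regime $\nu_+\nu_-\!>1$ is not covered, since the geometric series above diverges. For triangulations, local limits in that regime have been obtained by other methods~\cite{AMS,CT}.

\appendix
\section{Entropy maximization and proof of Proposition~\ref{prop:max}}\label{app}

We first identify the patterns that can occur in finite trees, and show that a maximizer uses exactly these. We then prove uniqueness, and finally approximate the maximizer by finite trees.

\subsection{Definitions and notation}

Fix a non-degenerate profile $\bp$ with $\varphi:=\varphi(\bp)\geq0$. A pattern is \emph{allowed} if it is $*$, or if its color $c$ and degree $k$ satisfy $p_c(k)>0$. Let $k_c\leq\infty$ be the supremum of the allowed degrees of color $c$. Our assumptions force $k_\bullet,k_\circ\geq2$ and $\max(k_\bullet,k_\circ)\geq3$. We define the \emph{regular} types, a set of types $J$, and a pattern $w_\dagger$ without slots.
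\begin{itemize}
\item If $\varphi>0$, let $\Delta$ be the greatest common divisor of all allowed degrees. The regular types are the multiples of $\Delta$. We set $w_\dagger=*$ and
\[
J=\{i\in\Delta\Z:\ -\min(k_\bullet,k_\circ-\Delta)\leq i\leq\min(k_\bullet,k_\circ)\}.
\]
\item If $\varphi=0$, the regular types are $\pm1$, and $J=\{-1,1\}$. Since $\sum_{c,k}(k-2)p_c(k)=0$, some vertex pattern of degree $1$ is allowed. We take it for $w_\dagger$.
\end{itemize}
Write $i_\dagger=\tau(w_\dagger)$. All elements of $\Pi(\bp)$ give the same positive mass to $w_\dagger$. Let $\cA$ be the set of allowed patterns whose type and slot types lie in $J$, and let $\Pi_\cA(\bp)$ be the set of elements of $\Pi(\bp)$ carried by $\cA$. An \emph{$\cA$-tree} is a finite planted tree with all patterns in $\cA$.

\begin{lemma}\label{lem:reach}
Every type in $J$ and every pattern in $\cA$ occurs in an $\cA$-tree of type $i_\dagger$. An element of $\Pi(\bp)$ that gives no mass to irregular types lies in $\Pi_\cA(\bp)$.
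\end{lemma}

\begin{proof}
For the first claim, it suffices to show that each $i\in J$ is the type of an $\cA$-tree, and can be reached from $i_\dagger$ by repeatedly passing from the type of a pattern of $\cA$ to one of its slots.

If $\varphi=0$, then $\cA$ consists of the allowed vertex patterns with all labels equal to $1$. Each of the two types leads to the other, and a node of type $-i_\dagger$ can be completed with copies of $w_\dagger$. The second claim follows from balance.

Let $\varphi>0$. A multiple of $\Delta$ belongs to $J$ as soon as it is both the type of an allowed pattern and a slot type of an allowed pattern of regular type. By balance, this gives the second claim. In a finite planted tree with allowed patterns all labels are multiples of $\Delta$, by induction from the leaves. So such a tree is an $\cA$-tree if its type is in $J$.

Let $L_c$ be the set of positive values of $\ell_0$ at the top of such trees, when the top has color $c$. It contains the allowed degrees of color $c$, as one sees from a single vertex with stems. Let $\ell\in L_c$, and let $m<\ell$ belong to the set of the other color. Since $\ell\geq2$, the top vertex has a label $0$, which we can replace by a subtree attached with label $m$. Hence $\ell-m\in L_c$. As in Euclid's algorithm, $L_\bullet$ and $L_\circ$ thus have the same minimum, and it divides all their elements. So this minimum is $\Delta$, and $L_c$ contains all positive multiples of $\Delta$ up to $k_c$. Together with the tree $*$, this provides an $\cA$-tree of each type in $J$.

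For reachability, let $\ell_0,\ell_1$ be multiples of $\Delta$ with $2\leq\ell_0+\ell_1\leq k$, where $k$ is an allowed degree. We can add $k-2$ labels from $\{0,\Delta\}$ to obtain the sum $k$. Such patterns lead from $0$ to every $i\in J$ with $i\geq2$, and from $\Delta$ to every negative $i\in J$. It remains to reach the type $1$ when $\Delta=1$. If $k_\bullet\geq3$, use $(\bullet;0;2,1,\dots,1)$. Otherwise use $(\bullet;0;2)$, then $(\circ;2;0,1,\dots,1)$, then $(\bullet;1;1)$.
\end{proof}

\paragraph*{Gibbs' inequality}
Let $0\leq\mu\leq\pi$, and let $\zeta(w)=\pi(w)/\pi_{\tau(w)}$. Relative entropy is non-negative, so summing over the types gives
\begin{equation}\label{eq:gibbs}
-\sum_w\mu(w)\log\zeta(w)\geq H(\mu),
\end{equation}
with equality if and only if $\mu(w)=\mu_{\tau(w)}\zeta(w)$ for all $w$.

In particular, let $\pi^t=(1-t)\pi+t\pi'$, with associated law $\zeta^t$. Then $H(\pi^t)\geq(1-t)H(\pi)-t\pi'(w)\log\zeta^t(w)$ for each $w$. Consequently,
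\begin{equation}\label{eq:slope}
\pi(w)=0,\quad\pi_{\tau(w)}>0,\quad\pi'(w)>0\qquad\Longrightarrow\qquad\lim_{t\downarrow0}\frac{H(\pi^t)-H(\pi)}t=+\infty.
\end{equation}

\subsection{The support of a maximizer}

Irregular types can carry mass in a balanced family, in which case they form infinite chains. We remove them by shifting the labels along these chains.

\begin{lemma}\label{lem:push}
For each $\pi\in\Pi(\bp)$ there is $\bar\pi\in\Pi_\cA(\bp)$ with $H(\bar\pi)\geq H(\pi)$. The inequality is strict if $\pi\notin\Pi_\cA(\bp)$ and $\bar\pi$ is positive on $\cA$.
\end{lemma}

\begin{proof}
We only consider patterns in the support of $\pi$. A pattern of irregular type has a slot of irregular type, because its labels add up to its degree. When $\varphi=0$ we use here that there are no stems, by~\eqref{eq:stems}. Now sum the balance equations over the irregular types. We find that a pattern $w$ of irregular type has exactly one irregular slot, whose type we call $y(w)$, and that the other patterns have none.

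For regular $x$ put $\bar x=x$. If $\varphi>0$, then $\tau(w)\equiv y(w)$ modulo $\Delta$, and for irregular $x$ we put $\bar x=\Delta\lceil x/\Delta\rceil$. If $\varphi=0$, then $\{\tau(w),y(w)\}=\{0,2\}$, and we put $\bar0=-1$ and $\bar2=1$. In both cases $\tau(w)$ and $y(w)$ are shifted by the same amount, and $\bar x>0$ if and only if $x>0$. The two corresponding labels have sum $|\tau(w)-y(w)|$, which is unchanged. So the shift turns $w$ into a pattern $\bar w$ of the same color and degree.

Let $\bar w=w$ for patterns of regular type, and let $\bar\pi$ be the image of $\pi$. Then $\partial_i\bar\pi=\sum_{\bar x=i}\partial_x\pi=0$, so $\bar\pi\in\Pi_\cA(\bp)$ by Lemma~\ref{lem:reach}. We have
\[
H(\bar\pi)-H(\pi)=\sum_{\tau(w)\text{ regular}}\pi(w)\log\frac{\pi(w)/\pi_{\tau(w)}}{\bar\pi(w)/\bar\pi_{\tau(w)}}
+\sum_{y\text{ irregular}}\ \sum_{y(w)=y}\pi(w)\log\frac{\pi(w)/\pi_y}{\bar\pi(\bar w)/\bar\pi_{\bar y}}.
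\]
In the second term we have replaced $\tau(w)$ by $y(w)$. This is legitimate: by balance they have the same distribution under the irregular part of $\pi$, and all series converge absolutely by the proof of Lemma~\ref{lem:compact}.

The first term is non-negative by~\eqref{eq:gibbs}. In the second, fix $y$ with $\pi_y>0$. The numbers $\pi(w)/\pi_y$ form a probability measure. The numbers $\bar\pi(w')/\bar\pi_{\bar y}$ form a probability measure on the pairs made of a pattern $w'$ and one of its slots of type $\bar y$. The map sending $w$ to $\bar w$, with the shifted slot marked, is injective. So the inner sum is $\pi_y$ times a relative entropy. It is non-negative, and it vanishes only if this map reaches every pair of positive mass.

Suppose that equality holds and that $\bar\pi$ is positive on $\cA$. Let $I$ be the set of the $\bar y$ with $y$ irregular and $\pi_y>0$. By the previous paragraph, a pattern of $\cA$ with a slot type in $I$ has its own type in $I$. If $I\neq\emptyset$, Lemma~\ref{lem:reach} then gives $i_\dagger\in I$, that is, $\bar\pi_{i_\dagger}>\pi_{i_\dagger}$. But $\bar\pi(w_\dagger)=\pi(w_\dagger)>0$, so the vanishing of the first term forces $\bar\pi_{i_\dagger}=\pi_{i_\dagger}$. Hence $I=\emptyset$, and $\pi\in\Pi_\cA(\bp)$.
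\end{proof}

\begin{lemma}\label{lem:support}
Every maximizer of $H$ on $\Pi(\bp)$ has support $\cA$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:push}, it suffices to show that a maximizer $\pi$ lying in $\Pi_\cA(\bp)$ is positive on $\cA$. If $\varphi=0$ this is clear, since $\cA$ has one pattern for each allowed color and degree.

Let $\varphi>0$ and $w\in\cA\setminus\{*\}$. Take an $\cA$-tree $\mathrm u$ of type $0$ containing $w$. It has charge $1$, hence a closing stem, so $\mu=N^{\mathrm u}-\1_*$ is non-negative and balanced. For small $\varepsilon>0$, the profile $\bp-\varepsilon D\mu$ has the same support as $\bp$, and $\varphi(\bp-\varepsilon D\mu)>0$. By Lemmas~\ref{lem:compact} and~\ref{lem:push}, the set $\Pi_\cA(\bp-\varepsilon D\mu)$ has an element. Adding $\varepsilon\mu$ to it gives $\pi'\in\Pi(\bp)$ with $\pi'(w)>0$.

By~\eqref{eq:slope}, $\pi_{\tau(w)}>0$ therefore implies $\pi(w)>0$. In turn, $\pi(w)>0$ implies $\pi_j>0$ for every slot type $j$ of $w$. Since $\pi_0\geq\pi(*)>0$, we conclude with Lemma~\ref{lem:reach}.
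\end{proof}

\subsection{Uniqueness of the maximizer}

By~\eqref{eq:gibbs}, two maximizers have the same offspring law $\zeta$. We must show that $\zeta$ determines the frequencies of the types. For finite $J$ this is a maximum principle. For infinite $J$, we turn the balance equations into the invariance equation of an oscillating random walk~\cite{Kem,Vys}, and then into a convolution equation.

We use the following case of a theorem of Deny~\cite{Den}. \emph{Let $(a_m)_{m>0}$ be non-negative numbers whose support generates the group $\Delta\Z$. Let $g:\Delta\Z\to[0,\infty)$ be non-zero and satisfy $g(x)=\sum_ma_mg(x+m)$ for all $x$. Then $g(x)=g(0)\lambda^x$, where $\lambda$ is the unique positive solution of $\sum_ma_m\lambda^m=1$.}

\begin{lemma}\label{lem:liouville}
Let $\pi$ be a maximizer, with offspring law $\zeta$. Let $0\leq\mu\leq\pi$ be balanced, with $\mu(w)=\mu_{\tau(w)}\zeta(w)$ for all $w$. Then $\mu$ is a multiple of $\pi$.
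\end{lemma}

\begin{proof}
The ratios $f_j=\mu_j/\pi_j$ satisfy $f_j=\sum_w(s_j(w)\pi(w)/\pi_j)f_{\tau(w)}$, and the right-hand side is an average. If $J$ is finite, Lemma~\ref{lem:reach} shows that $f$ attains both its maximum and its minimum at $i_\dagger$. So $f$ is constant.

Assume now that $J$ is infinite. Then $\varphi>0$ and $J=\Delta\Z$. All types and labels below are multiples of $\Delta$.

\smallskip\noindent\emph{Step 1: product form.}
Let $\delta$ be a finitely supported real family on $\cA$, which is balanced and satisfies $D\delta=0$. By Lemma~\ref{lem:support}, $\pi+t\delta\in\Pi(\bp)$ for small $|t|$. Differentiating $H$ at $t=0$ gives $\sum_w\delta(w)\log\zeta(w)=0$. A linear form that vanishes on the kernel of a linear map factors through that map. So there are positive numbers $\gamma_c(k)$ and $Y_i$ such that $\zeta(*)=1/Y_0$ and
\[
\zeta(w)=\frac{\gamma_c(k)}{Y_{\tau(w)}}\prod_jY_j^{s_j(w)}\qquad\text{for $w\in\cA$ of color $c$ and degree $k$.}
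\]
Set $\gamma_c(k)=0$ for the degrees that are not allowed. Write $\rB_\ell=Y_{-\ell}$ for $\ell\geq0$, $\rW_m=Y_m$ for $m>0$, and $\rW_0=1$. Let $\rB(z)=\sum_\ell\rB_\ell z^\ell$ and $\rW(z)=\sum_m\rW_mz^m$, as formal series. Since $\zeta$ has total mass $1$ on each type, for $s>0$ we have
\[
\rB_s=\sum_k\gamma_\bullet(k)[z^{k-s}]\rW(z)^{k-1},\qquad
\rW_s=\sum_k\gamma_\circ(k)[z^{k-s}]\rB(z)^{k-1}.
\]
These are the usual equations for planted blossoming trees~\cite{BMS}. Define also
\[
\alpha_s=\sum_{k\geq2}(k-1)\gamma_\bullet(k)[z^{k-s}]\rW(z)^{k-2},\qquad
\beta_s=\sum_{k\geq2}(k-1)\gamma_\circ(k)[z^{k-s}]\rB(z)^{k-2}.
\]
In terms of $h(i)=\mu_i/Y_i$, the balance of $\mu$ reads
\begin{equation}\label{eq:zigzag}
h(y)=\sum_{x\leq0}h(x)\alpha_{y-x}\quad(y>0),\qquad h(x)=\sum_{y>0}h(y)\beta_{y-x}\quad(x\leq0).
\end{equation}

\smallskip\noindent\emph{Step 2: two identities.}
In a pattern with $\ell_0=s>0$, the number of labels equal to $0$ is $(s-1)+\sum_{j\geq1}\max(\ell_j-1,0)$. Sum this equality over the black patterns with $\ell_0=s$, with weights $\gamma_\bullet(k)\prod_{j\geq1}\rW_{\ell_j}$. Do the same for the white patterns, with weights $\gamma_\circ(k)\prod_{j\geq1}\rB_{\ell_j}$. Setting $a_m=(m-1)\rW_m$ and $b_\ell=(\ell-1)\rB_\ell/\rB_0$ for $m,\ell>0$, we get
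\begin{equation}\label{eq:zeros}
\alpha_s=\rB_0b_s+\sum_{m>0}a_m\alpha_{s+m},\qquad
\beta_s=\frac{a_s}{\rB_0}+\sum_{\ell>0}b_\ell\beta_{s+\ell}.
\end{equation}
The second identity holds separately for the contributions of each degree $k$ to $\beta$ and to $a_s$, and these vanish for $s>k$. So we can iterate it with no remainder:
\begin{equation}\label{eq:iterate}
\rB_0\beta_s=\sum_{r\geq0}\ \sum_{\ell_1,\dots,\ell_r>0}b_{\ell_1}\cdots b_{\ell_r}\,a_{s+\ell_1+\dots+\ell_r}.
\end{equation}

\smallskip\noindent\emph{Step 3: a convolution equation.}
On functions from $\Delta\Z$ to $[0,\infty]$, define the commuting operators
\[
\mathsf Af(x)=\sum_{m>0}a_mf(x+m),\qquad\mathsf Bf(x)=\sum_{\ell>0}b_\ell f(x-\ell),\qquad\mathsf U=\sum_{r\geq0}\mathsf B^r.
\]
Let $h_+=h\1_{x>0}$ and $h_-=\rB_0h\1_{x\leq0}$. Inserting the first identity of~\eqref{eq:zeros}, and then~\eqref{eq:iterate}, into~\eqref{eq:zigzag} gives
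\[
h_+=\mathsf Ah_++\mathsf Bh_-\ \text{ on }\{x>0\},\qquad h_-=\mathsf U\mathsf Ah_+\ \text{ on }\{x\leq0\}.
\]
Put $G=\mathsf Uh_+$. This function is finite, vanishes on $\{x\leq0\}$, and is determined by the recursion $G=h_++\mathsf BG$. The function $G'=\mathsf AG=\mathsf U\mathsf Ah_+$ equals $h_-$ on $\{x\leq0\}$. On $\{x>0\}$ it satisfies
\[
G'=\mathsf Ah_++\mathsf BG'=\mathsf Ah_++\mathsf Bh_-+\mathsf B(G'\1_{x>0})=h_++\mathsf B(G'\1_{x>0}).
\]
This is the recursion that defines $G$. Hence $\mathsf AG=G+h_-$.

Let $g=G+\sum_{r\geq0}\mathsf A^rh_-$. At each point this is a finite sum, and $\mathsf Ag=g$. We have $a_m>0$ for all multiples $m\geq2$ of $\Delta$. By Deny's theorem, $g$ is determined up to a constant factor by $(a_m)$, which does not depend on $\mu$. The same is then true of $G=g\1_{x>0}$, of $h_+=G-\mathsf BG$, of $h_-=\mathsf AG-G$, and finally of $\mu$. Since $\pi$ itself satisfies the assumptions made on $\mu$, the lemma follows.
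\end{proof}

\subsection{Proof of Proposition~\ref{prop:max} and Lemma~\ref{lem:S}}

\paragraph*{Parts (a) and (c), and Lemma~\ref{lem:S}}
Let $\bp^1,\bp^2$ be profiles with $\varphi(\bp^1),\varphi(\bp^2)\geq0$, whose sum is non-degenerate. Let $\pi^1,\pi^2$ be maximizers for them. By~\eqref{eq:gibbs},
\[
S(\bp^1+\bp^2)\geq H(\pi^1+\pi^2)\geq S(\bp^1)+S(\bp^2).
\]
If both are equalities, then Lemma~\ref{lem:liouville} applies to $\pi^1\leq\pi^1+\pi^2$, so $\pi^1$ and $\pi^2$ are proportional. This proves the first part of Lemma~\ref{lem:S}. For $\bp^1=\bp^2=\bp$ equality holds by homogeneity, which proves (a). Part (c) follows from Lemmas~\ref{lem:reach} and~\ref{lem:support}.

For the second part of Lemma~\ref{lem:S}, we apply~\eqref{eq:slope} to a maximizer $\pi$ for $\bp$ and the maximizer $\pi'$ for $\bp+\bp'$, so that $\pi^t\in\Pi(\bp+t\bp')$. It remains to choose $w$.

If $\bp$ is non-degenerate, take an allowed pattern $w=(c;1;2,0,1,\dots,1)$ of degree at least $3$. It lies in the set $\cA$ associated with $\bp+\bp'$, for which $\Delta=1$, so $\pi'(w)>0$. If $\bp$ is degenerate, then by~\eqref{eq:stems} each element of $\Pi(\bp)$ uses at most one pattern of each type, and has entropy $0$. We then take $\pi$ carried by $(\bullet;0;2)$ and $(\circ;2;0)$, and $w=*$.

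\paragraph*{Part (b)}
In the $\zeta$-tree of type $i$, let $\chi_i$ be the number of children of the top node that have an infinite subtree. Let $\theta_i=\P(\chi_i\geq1)$ be the probability that the tree is infinite. By balance,
\[
\sum_i\pi_i\,\E\chi_i=\sum_w\pi(w)\sum_js_j(w)\theta_j=\sum_j\pi_j\,\P(\chi_j\geq1)<\infty.
\]
So $\chi_i\leq1$ almost surely, and a $\zeta$-tree almost surely has no two disjoint infinite subtrees.

Some $\cA$-tree has two nodes with pattern $w_\dagger$. If $\varphi>0$, take an $\cA$-tree of type $0$ with an opening stem, which exists by~\eqref{eq:stems} and Lemma~\ref{lem:reach}, and recall that its charge is $1$. If $\varphi=0$, start from a vertex of degree at least $3$ and complete it as in the proof of Lemma~\ref{lem:reach}. If we had $\theta_{i_\dagger}>0$, both nodes would be replaced by infinite subtrees with positive probability. Hence $\theta_{i_\dagger}=0$, and by Lemma~\ref{lem:reach} all $\theta_i$ vanish.

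\paragraph*{Part (d)}
For each $i\in J$, fix an $\cA$-tree $\mathrm u_i$ of type $i_\dagger$ together with a subtree $\mathrm u_i'$ of type $i$. The families
\[
\xi_i^+=N^{\mathrm u_i'},\qquad\xi_i^-=N^{\mathrm u_i}-N^{\mathrm u_i'}-\1_{w_\dagger}
\]
satisfy $\partial_j\xi_i^\pm=\pm\1_{i=j}$, and they are non-negative except possibly at $w_\dagger$. For $\mu$ finitely supported on $\cA$, define
\[
\Gamma(\mu)=\sum_i\big(\max(-\partial_i\mu,0)\,\xi_i^++\max(\partial_i\mu,0)\,\xi_i^-\big),
\]
so that $\mu+\Gamma(\mu)$ is balanced. Fix $\varepsilon\in(0,1/4)$. We claim that some finitely supported $\mu\geq0$ on $\cA$ satisfies
\begin{equation}\label{eq:trunc}
D\mu\leq\bp,\qquad\mu(w_\dagger)=\pi(w_\dagger),\qquad\|\mu-\pi\|\leq\varepsilon,\qquad|\Gamma(\mu)|\leq\varepsilon\pi,
\end{equation}
where the first and last inequalities are coordinatewise. Recall that $\pi$ is positive on $\cA$. If $J$ is finite, we can take $\mu=\pi\1_{|w|\leq K'}$ with $K'$ large.

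If $J=\Delta\Z$, we first cap the labels at some $K\geq\Delta$. In each pattern, replace the labels larger than $K$ by $\Delta$, and restore the sum by raising some labels from $0$ to $\Delta$. This is possible because a pattern has $\sum_{j\geq0}\max(\ell_j-1,0)$ labels equal to $0$. The image $\pi^K$ of $\pi$ satisfies $D\pi^K=\bp$. Only patterns with $|w|>K$ are changed, so $\|\pi^K-\pi\|\to0$ as $K\to\infty$. Moreover $\partial_i\pi^K=0$ unless $i\in\{0,\pm\Delta\}$, and these three values tend to $0$.

Now let $\mu=\pi^K\1_{|w|\leq K'}$. Then $\partial_i\mu=0$ for $|i|>K$, and $\partial_i\mu\to\partial_i\pi^K$ as $K'\to\infty$. Choosing $K$ large, and then $K'$ large, gives~\eqref{eq:trunc}.

\medskip
The family $\pi'=(1-2\varepsilon)(\mu+\Gamma(\mu))$ is non-negative, balanced and finitely supported. It satisfies
\[
D\pi'\leq(1-\varepsilon)\bp,\qquad0<\pi'(w_\dagger)\leq(1-\varepsilon)\pi(w_\dagger),\qquad\|\pi'-\pi\|=O(\varepsilon).
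\]
We round it to the balanced integer family
\[
N'=\lfloor n\pi'\rfloor+\Gamma(\lfloor n\pi'\rfloor)+\sum_{i:\pi'_i>0}(\xi_i^++\xi_i^-)=n\pi'+O(1).
\]
Its support lies in a fixed finite subset of $\cA$, and it is non-negative for large $n$. Because of the last sum, every type present in $N'$ can be reached from $i_\dagger$ through patterns present in $N'$.

For large $n$, the difference $\bd_n'=\bd_n-DN'$ is a degree sequence, and $\varphi(\bd_n')=\varphi(\bd_n)-N'(*)$ by~\eqref{eq:stems}. If $\varphi>0$, this number is positive for large $n$. If $\varphi=0$, it equals $\varphi(\bd_n)\geq-1$, and $\bd_n'$ has at least two vertices with the color and degree of $w_\dagger$. In both cases Lemma~\ref{lem:exist} and Proposition~\ref{prop:bij} provide a tree $\mathrm t'\in\cT(\bd_n')$, and this tree has a node with pattern $w_\dagger$.

The root word of $\mathrm t'$ and the family $N=N^{\mathrm t'}+N'$ thus form connected data. By Lemma~\ref{lem:count}, they are the data of a tree in $\cT(\bd_n)$. Finally, $\|N^{\mathrm t'}\|\leq2\|\bd_n'\|$ and $\|\bd_n'\|/n\to\|D(\pi-\pi')\|=O(\varepsilon)$. Hence $\limsup\|N/n-\pi\|=O(\varepsilon)$. Letting $\varepsilon$ tend to $0$ slowly with $n$ proves (d).\qed

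\end{document}
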